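\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Psh}{\mathcal P}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Quil}{\mathsf{Quil}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\PrA}{\mathsf{Pr}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathrm L}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Ctx}{\mathsf{Ctx}}
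\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Loc}{\mathrm L}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\free}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{On strict bifibrations of model categories\\ and the six operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that every homotopy coherent family of presentable
  $\infty$-categories indexed by a small 2-multicategory comes from a
  pseudofunctor with values in simplicial combinatorial model
  categories, and that the space of such presentations is
  contractible. The 2-cells of the basis need not be invertible, so
  that adjunctions and Beck-Chevalley conditions are rectified together
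  with the functors. In particular, the usual six-functor formalisms on
  schemes and on locally compact spaces have models in which the six
  operations form Quillen adjunctions, and in which base change, the
  projection formula and the identity $f_!\cong f_*$ for proper maps
  hold before deriving. We show that ambidexterity cannot be rectified
  in the same way, and we identify the fibration of $\infty$-categories
  presented by a Quillen bifibration.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the expressive power of bifibrations of model
categories. Cagne and Melli\`es~\cite{CM} attach to every Quillen
bifibration $\cE\to\cB$ a pseudofunctor
\begin{equation}\label{eq:indexed}
  \cB\longrightarrow\Quil
\end{equation}
with values in model structures, Quillen adjunctions and natural
transformations, and they characterize the pseudofunctors obtained in
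this way. We take up the next questions. Which families of homotopy
theories can be described by such a pseudofunctor, and in how many
ways? Which of the identities satisfied by the derived functors can be
made to hold before deriving?

\paragraph{Beck-Chevalley conditions, derived and strict.}
The bifibrations of logic and geometry carry more structure than a
single adjunction for each map. Their fibers have tensor products,
their transport functors have further adjoints, and these are related
by base change and projection formulas
\[
  g^*f_!\simeq f'_!\,g'^*,\qquad f_!(A\otimes f^*B)\simeq f_!A\otimes B .
\]
We say that such a formula holds \emph{strictly} in a model when it is a
coherent natural isomorphism between the underived functors. The usual
models do not combine strictness with good homotopical behavior. A
pullback functor with two adjoints is seldom a left and a right Quillen
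functor for the same model structures, a difficulty which runs through
parametrized homotopy theory~\cite{MS,Shu}. In geometry, the functor
$f_!$ is a composite of a left and a right derived functor, and its
coherences are established at the level of
$\infty$-categories~\cite{LZ,GR,CLL}. We will see that these defects
disappear when the models are suitably chosen.

\paragraph{Two-dimensional bases.}
All this structure can be moved into the basis of~\eqref{eq:indexed}, if
the basis is allowed to be a \emph{2-multicategory}. Morphisms with
several inputs account for tensor products, and non-invertible 2-cells
account for the units and counits of adjunctions. This is how
H\"ormann~\cite{Hor} defines a six-functor formalism, namely as a
bifibration over a 2-multicategory of correspondences. Licata, Shulman
and Riley~\cite{LSR} describe modal and substructural logics in the
same way.

A small 2-multicategory $\cO$ thus gives rise to two notions of family.
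\begin{itemize}
\item An \emph{$\cO$-indexed model category} is a pseudofunctor from
  $\cO$ to simplicial combinatorial model categories, simplicial left
  Quillen functors of several variables, and natural transformations.
  These form a $(2,1)$-category $\Quil(\cO)$.
\item A \emph{presentable $\cO$-algebra} is a homotopy coherent action
  of $\cO$ on presentable $\infty$-categories, by functors preserving
  colimits in each variable. These form an $\infty$-category
  $\PrA(\cO)$.
\end{itemize}
Inverting the weak equivalences in each fiber defines a functor
$\Loc:\Quil(\cO)\to\PrA(\cO)$.

\paragraph{A rectification theorem.}
Our main result, theorem~\ref{thm:main}, is the following.

\begin{theorem*}
  For every small 2-multicategory $\cO$, the functor $\Loc$ induces an
  equivalence of $\infty$-categories
  \[
    \Quil(\cO)[\text{Quillen equivalences}^{-1}]\ \simeq\ \PrA(\cO).
  \]
  Moreover, the $\infty$-category of presentations of any presentable
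  $\cO$-algebra is weakly contractible.
\end{theorem*}

\noindent Three choices of $\cO$ give the following consequences.
\begin{enumerate}[label=(\arabic*)]
\item A functor between presentable $\infty$-categories which preserves
  limits and colimits is presented by a functor which is both left and
  right Quillen (corollary~\ref{cor:triple}).
\item A presentable hyperdoctrine over an ordinary category has a model
  in which both adjunctions $f_!\dashv f^*\dashv f_*$ are Quillen
  adjunctions for every $f$, and in which the Beck-Chevalley and
  Frobenius conditions are strict (example~\ref{ex:six}).
\item A presentable six-functor formalism built from open immersions and
  proper maps has a model in which $(f^*,f_*)$, $(f_!,f^!)$ and
  $(\otimes,\underline{\Hom})$ are Quillen adjunctions. Base change and
  the projection formula are strict, and so are $f_!\cong f_*$ for $f$
  proper and $f^!\cong f^*$ for $f$ an open immersion
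  (theorem~\ref{thm:six}).
\end{enumerate}
There is a limit to such statements. The $\infty$-categories of spectra
parametrized by finite sets have no strict model once the left and right
adjoints of $f^*$ are required to agree (proposition~\ref{prop:ambi}).

\paragraph{The method.}
The main step is to write a coherent action of $\cO$ on small
$\infty$-categories as the localization of an action on ordinary
categories. A natural attempt is to apply a fixed delocalization $\Phi$
to every fiber. In the presence of 2-cells this cannot work. If $\Phi$
and the localization $\Phi X\to X$ were functorial in the
$(\infty,2)$-categorical sense, then evaluating at an object of $\Phi 1$
would factor the identity of $X$ as
\[
  X=\Fun(1,X)\to\Fun(\Phi 1,\Phi X)\to\Phi X\to X ,
\]
and every $\infty$-category would be a retract of an ordinary category.
The delocalization must therefore depend on the action. We obtain it as
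a Grothendieck construction whose objects are \emph{terms in context}: a
context is a finite list of simplices of the fibers, and a term is built
from them by the operations of $\cO$.

\subsection{Related works}

Model structures on bifibrations were studied by Roig~\cite{Roi},
Stanculescu~\cite{Sta}, Harpaz and Prasma~\cite{HP}, and Cagne and
Melli\`es~\cite{CM}. All these works start from a given family of model
categories.

The converse problem has been solved for some particular bases. For the
point, existence goes back to Simpson and Lurie
\cite[A.3.7.6]{HTT}, and the equivalence of homotopy theories is due to
Pavlov~\cite{Pav}, building on Dugger~\cite{Dug}. For symmetric monoidal
structures, existence is due to Nikolaus and Sagave~\cite{NS}, and the
equivalence, conjectured by Pavlov, was recently proved by
Arakawa~\cite{Ara26}. None of these bases has a non-invertible 2-cell,
and it is the treatment of such 2-cells that we put forward as new.
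Section~\ref{sec:related} compares the methods and lists the ideas we
borrow.

\paragraph{Plan of the paper.}
Section~\ref{sec:lim} collects what we need on algebras and
localizations. Section~\ref{sec:indexed} defines indexed model
categories and explains how to build them from generators.
Section~\ref{sec:main} states the main theorem and proves it in three
parts. Section~\ref{sec:illus} contains the applications, and returns to
Quillen bifibrations over a basis with a model structure.

\paragraph{Convention.}
We work with nested universes, so that algebras of large
$\infty$-categories may be considered. The basis $\cO$ is always small.
We write $N$ for the nerve, $\Psh(A)$ for the $\infty$-category of
presheaves of spaces on $A$, and $M^c$ for the category of cofibrant
objects of $M$. Localizations, and fibers of functors between
$\infty$-categories, are meant in the homotopy invariant sense. The
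letter $\gamma$ denotes a localization functor.

\section{Liminaries}\label{sec:lim}

\subsection{2-multicategories}

A \emph{2-multicategory} $\cO$ is a colored symmetric operad in
$(\Cat,\times)$. We write $C$ for its set of colors. The objects of the
category $\cO(a_1,\dots,a_n;b)$ are called \emph{operations}, and its
morphisms \emph{2-cells}. The case $n=0$ is allowed.

We say that $\cO$ is \emph{ordered} when each operation carries a linear
order on its inputs, in a way compatible with permutations, and such
that composites are ordered lexicographically. The 2-cells are not
required to respect the orders. Equivalently, $\cO$ comes with a
morphism to the Barratt-Eccles operad $E\Sigma$, where $E\Sigma(n)$ is
the contractible groupoid on the set of linear orders of
$\{1,\dots,n\}$.

Any $\cO$ becomes ordered when it is replaced by $\cO\times E\Sigma$.
This changes the categories of operations only by equivalences, and it
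has the intended effect that symmetry axioms are imposed up to coherent
isomorphism. We always make this replacement, and \textbf{assume from now
on that $\cO$ is ordered}.

A \emph{strict algebra} in categories, in simplicial categories or in
simplicial sets is an algebra for the monad on $C$-indexed families
given by
\begin{equation}\label{eq:T}
  (TX)_b=\coprod_{n\geq0}\Big(\coprod_{a_1,\dots,a_n}
  \cO(a_1,\dots,a_n;b)\times X_{a_1}\times\dots\times X_{a_n}\Big)\Big/\Sigma_n .
\end{equation}
For simplicial sets, the categories of operations are replaced by their
nerves. Since $\cO$ is ordered, $\Sigma_n$ acts freely on the $n$-ary
operations. We use two consequences.
\begin{itemize}
\item The monad $T$ commutes with the nerve, because the nerve preserves
  quotients by group actions which are free on objects.
\item The iterate $T^k$ is given by formula~\eqref{eq:T} with $\cO$
  replaced by its $k$-fold composition product $\cO^{(k)}$. The action
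  of $\Sigma_n$ is again free, since $\cO^{(k)}$ maps equivariantly
  to~$\cO$.
\end{itemize}
On categories and on simplicial categories $T$ is a 2-monad, so that
\emph{pseudo-algebras} and \emph{pseudo-morphisms} have their usual
meaning. When $\cO$ is a 2-category, they are the pseudofunctors on $\cO$
and the pseudonatural transformations. When $\cO=E\Sigma$, they are the
symmetric monoidal categories and the strong symmetric monoidal
functors.

For a small category $I$, let $\cO[I]$ be the ordered 2-multicategory
with colors $(a,i)$, for $a\in C$ and $i\in I$, and with
\[
  \cO[I]\big((a_1,i_1),\dots,(a_n,i_n);(b,j)\big)
  =\cO(a_1,\dots,a_n;b)\times\textstyle\prod_k I(i_k,j).
\]
A strict $\cO[I]$-algebra is a functor from $I$ to strict
$\cO$-algebras. Likewise, a pseudo-algebra over $\cO[I]$ amounts to a
pseudofunctor from $I$ to pseudo-algebras over $\cO$.

\subsection{Coherent algebras}

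We present $\Cat_\infty$ by marked simplicial sets
\cite[\S3.1.3]{HTT}. This model category is cartesian and all its
objects are cofibrant. Its fibrant objects are the quasi-categories
marked by their equivalences, and fibrant replacement inverts the marked
edges. Formula~\eqref{eq:T} makes sense there, the nerves of the
categories of operations being minimally marked.

\begin{proposition}\label{prop:alg}
  Strict algebras in marked simplicial sets form a combinatorial model
  category, with weak equivalences and fibrations defined colorwise. Let
  $\Alg(\cO)$ be its $\infty$-category. Then
  \begin{enumerate}[label=(\roman*)]
  \item the forgetful functor $\Alg(\cO)\to\Cat_\infty^C$ is monadic,
    with monad induced by $T$,
  \item $\Alg(\cO[I])\simeq\Fun(I,\Alg(\cO))$ for every small category
    $I$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $f$ be an acyclic cofibration in one color. A pushout of $Tf$ with
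  domain an algebra $A$ is colorwise a countable composite of pushouts of
  maps $\cO_A(n)\times_{\Sigma_n}f^{\square n}$, where $\cO_A$ is the
  enveloping operad of $A$ and $f^{\square n}$ is the pushout-product
  power \cite[\S5]{PS}. The point is the initial $E\Sigma$-algebra, so
  its enveloping operad is $E\Sigma$. The ordering therefore induces
  equivariant maps of simplicial sets $\cO_A(n)\to NE\Sigma(n)$. Hence
  $\Sigma_n$ acts freely on $\cO_A(n)$, the maps above are acyclic
  cofibrations, and the model structure transfers.

  Statement (i) is the rectification theorem for admissible
  $\Sigma$-cofibrant operads, see \cite[\S4]{Hau19} and \cite[\S7]{PS}.
  That theorem identifies $\Alg(\cO)$ with the $\infty$-category of
  algebras in $\Cat_\infty$ over the enriched $\infty$-operad defined by
  $\cO$. Statement (ii) is the rectification of diagrams in a
  combinatorial model category \cite[1.3.4.25]{HA}.
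\end{proof}

We call the objects of $\Alg(\cO)$ \emph{coherent algebras}. By (i),
those whose components are ordinary categories are the algebras of $T$
on the $(2,1)$-category $\Cat^C$. In other words, pseudo-algebras,
pseudo-morphisms and their invertible 2-cells form a full subcategory of
$\Alg(\cO)$. Each of them is equivalent to a strict algebra in
categories, obtained by taking homotopy categories in a fibrant
representative.

\begin{definition}
  A coherent algebra $F$ is \emph{presentable} when each $F_a$ is
  presentable and each operation acts by a functor preserving small
  colimits in each variable. We write $\PrA(\cO)$ for the subcategory of
  $\Alg(\cO)$ formed by these algebras and by the morphisms whose
  components preserve small colimits.
\end{definition}

The next lemma lifts two universal properties from $\infty$-categories
to algebras.

\begin{lemma}\label{lem:ext}
  Let $j:A\to P$ be a morphism of coherent algebras, and let $F$ be a
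  coherent algebra.
  \begin{enumerate}[label=(\alph*)]
  \item Suppose that each $j_a$ is a localization at a class $W_a$. Then
    restriction along $j$ identifies $\Map(P,F)$ with the space of
    morphisms $A\to F$ which invert every $W_a$.
  \item Suppose that $P$ and $F$ are presentable, that each $A_a$ is
    small, and that each $j_a$ is a Yoneda embedding
    $A_a\to\Psh(A_a)$. Then restriction along $j$ is an equivalence
    $\Map_{\PrA(\cO)}(P,F)\simeq\Map(A,F)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case (a), call every functor $\prod_iP_{a_i}\to F_b$ \emph{good}. In
  case (b), call it good when it preserves small colimits in each
  variable. In both cases, good functors are stable under composition
  with operations of $P$ and of $F$, and restriction
  \begin{equation}\label{eq:res}
    \Fun^{\mathrm{good}}\big(\textstyle\prod_iP_{a_i},F_b\big)\longrightarrow
    \Fun\big(\prod_iA_{a_i},F_b\big)
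  \end{equation}
  is fully faithful. Indeed, a finite product of localizations is a
  localization, and in case (b) the functor~\eqref{eq:res} is an
  equivalence by \cite[5.1.5.6]{HTT} applied to each variable.

  By monadicity, $\Map(P,F)$ is the limit of the cosimplicial space
  $[k]\mapsto\Map_{\Cat_\infty^C}(T^kP,F)$. Since the symmetric groups
  act freely, its term of degree $k$ is
  \[
    \prod_{n}\Big(\prod_{a_1,\dots,a_n,b}
    \Map\big(\cO^{(k)}(a_1,\dots,a_n;b),\,
    \Fun(\textstyle\prod_iP_{a_i},F_b)\big)\Big)^{h\Sigma_n}.
  \]
  Let $Y^k$ be the union of the components consisting of families with
  values in good functors. The cosimplicial operators reindex a family,
  or compose it with operations of $P$ or $F$. So $Y^\bullet$ is a
  cosimplicial subspace. By~\eqref{eq:res}, restriction maps it by an
  equivalence onto a cosimplicial subspace $Z^\bullet$ of
  $\Map(T^\bullet A,F)$ which is degreewise a union of components.

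  For such a subspace, a point of the ambient limit belongs to the limit
  of the subspace as soon as its term of degree $0$ does, because its
  other terms are images of that one under cofaces. The equivalence
  $\lim Y^\bullet\simeq\lim Z^\bullet$ is therefore the asserted one.
\end{proof}

Let $A$ be a pseudo-algebra in categories, with subcategories $W_a$ which
contain the isomorphisms and are preserved by the operations. Take a
strict representative of $A$, mark the $W_a$, and take a fibrant
replacement. This gives a morphism $\gamma:A\to A[W^{-1}]$ of coherent
algebras which is colorwise a localization. By lemma~\ref{lem:ext}(a) it
is characterized by a universal property, and so it is functorial in
$(A,W)$.

\subsection{Dense functors and localizations}

A functor $j:A\to F$ from a small $\infty$-category to a presentable one
is \emph{dense} when the restricted Yoneda functor $F\to\Psh(A)$ is fully
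faithful. We do not ask $j$ itself to be fully faithful. The
colimit-preserving extension $\Psh(A)\to F$ of a dense functor is an
accessible reflective localization. We use two standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $j$ is dense and $A'\to A$ is a localization, then
  the composite $A'\to F$ is dense. Indeed $\Psh(A)\to\Psh(A')$ is fully
  faithful.
\item\label{D2} If $F$ is $\kappa$-accessible, every small full
  subcategory containing the $\kappa$-compact objects up to equivalence
  is dense. This follows from the transitivity of Kan extensions
  \cite[4.3.2.8]{HTT}.
\end{enumerate}

The following variant of Hinich's key lemma \cite[1.3.6]{Hin} reduces
our main theorem to a statement about connected components.

\begin{lemma}\label{lem:key}
  Let $\Loc:\mathcal X\to\mathcal Y$ be a functor of $\infty$-categories.
  Suppose that for every finite poset $I$, every fiber of
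  $\Fun(I,\mathcal X)\to\Fun(I,\mathcal Y)$ is nonempty and has all its
  objects joined by zigzags. Then the fibers of $\Loc$ are weakly
  contractible, and $\Loc$ is the localization at the class $W$ of the
  morphisms it inverts.
\end{lemma}

\begin{proof}
  Let $Z$ be the fiber over a functor $y:[n]\to\mathcal Y$. For a finite
  poset $K$, the $\infty$-category $\Fun(K,Z)$ is the fiber over the
  composite $[n]\times K\to[n]\to\mathcal Y$. Every functor $K\to Z$ is
  thus joined to a constant one, and is null-homotopic in the classifying
  space $|Z|$. By simplicial approximation, every map from a sphere to
  $|Z|$ is homotopic to such a functor, with $NK$ an iterated barycentric
  subdivision of the boundary of a simplex. Hence $|Z|$ is contractible.

  The term of degree $n$ in the Rezk nerve of $(\mathcal X,W)$ is the
  classifying space of
  \[
    \Fun([n],\mathcal X)\times_{\Fun([n],\mathcal Y)}\Map([n],\mathcal Y).
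  \]
  It maps to the space $\Map([n],\mathcal Y)$ with fibers the spaces
  $|Z|$, so this map is an equivalence. We conclude by Mazel-Gee's
  theorem that the Rezk nerve of $(\mathcal X,W)$ presents
  $\mathcal X[W^{-1}]$, see \cite[3.8]{MG} or~\cite{AC}.
\end{proof}

\section{Indexed model categories}\label{sec:indexed}

Let $M_1,\dots,M_n$ and $M$ be simplicial model categories. A simplicial
functor $\varphi:M_1\times\dots\times M_n\to M$ is \emph{left Quillen}
when it satisfies two conditions:
\begin{itemize}
\item it preserves small colimits and tensors in each variable,
\item for all cofibrations $i_1,\dots,i_n$, the pushout-product
  $\varphi^\square(i_1,\dots,i_n)$ is a cofibration, which is acyclic
  when one of the $i_k$ is.
\end{itemize}
For $n=0$, such a functor is a cofibrant object of $M$.

\begin{definition}
  An \emph{$\cO$-indexed model category} is a pseudo-algebra $M$ in
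  simplicial categories, with a simplicial combinatorial model structure
  on each $M_a$, such that every operation acts by a left Quillen
  functor. A morphism is a pseudo-morphism whose components are left
  Quillen. It is a \emph{Quillen equivalence} when all its components
  are. Together with the invertible 2-cells, these form a
  $(2,1)$-category $\Quil(\cO)$.
\end{definition}

The operations of $M$ preserve cofibrant objects, and by Ken Brown's
lemma they preserve the weak equivalences between them. We may thus put
$\Loc M=M^c[W^{-1}]$. This coherent algebra is presentable by
\cite[1.3.4.22, 1.3.4.26]{HA}. We obtain a functor
\[
  \Loc:\Quil(\cO)\longrightarrow\PrA(\cO),
\]
which inverts exactly the Quillen equivalences. Its fiber over $F$ is
written $\Pres(F)$. An object of $\Pres(F)$ is a \emph{presentation} of
$F$, that is, an indexed model category $M$ with an equivalence
$e:\Loc M\simeq F$.

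\begin{definition}
  A \emph{system of generators} for a presentable algebra $F$ is a
  morphism $j:J\to F$ in $\Alg(\cO)$, where $J$ is a pseudo-algebra in
  small \textbf{ordinary} categories and each $j_a$ is dense.
\end{definition}

The rest of this section shows how to go back and forth between systems
of generators and presentations.

\begin{proposition}\label{prop:pres}
  Let $j:J\to F$ be a system of generators.
  \begin{enumerate}[label=(\roman*)]
  \item There is a presentation $(M(j),e_j)$ of $F$ in which $M(j)_a$ is
    a left Bousfield localization of the projective model structure on
    $[J_a^{\op},\sSet]$. The Yoneda embeddings form a pseudo-morphism
    $y:J\to M(j)^c$ with $e_j\gamma y\simeq j$.
  \item Let $(M',e)$ be a presentation of $F$, and let $g:J\to M'^c$ be a
    pseudo-morphism with $e\gamma g\simeq j$. Then there is a morphism
    $M(j)\to M'$ in $\Pres(F)$.
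  \end{enumerate}
\end{proposition}

\begin{proof}
  \emph{The presheaf algebra.} Put $P_a=[J_a^{\op},\sSet]$ with the
  projective model structure. Let $D$ be a cocomplete simplicial
  category. Restriction to representables is an equivalence from the
  category of simplicial functors $\prod_iP_{a_i}\to D$ preserving
  colimits and tensors in each variable to the category of all functors
  $\prod_iJ_{a_i}\to D$, see~\cite{IK}. Hence the operations of $J$, the
  actions of the 2-cells and the coherence isomorphisms all extend, and
  the extensions satisfy the same equations. This makes $P$ a
  pseudo-algebra and $y:J\to P$ a pseudo-morphism.

  For an operation $\varphi$, objects $x_k$ of $J$ and maps $u_k$ of
  simplicial sets, we have
  \[
    \varphi^\square\big(yx_1\otimes u_1,\dots,yx_n\otimes u_n\big)\cong
    y\varphi(x_1,\dots,x_n)\otimes(u_1\square\cdots\square u_n).
  \]
  The generating cofibrations and acyclic cofibrations have the form
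  $yx\otimes u$. So $P$ is an indexed model category.

  The functor $\gamma y:J_a\to\Loc P_a$ is the Yoneda embedding into
  $\Psh(J_a)$, by \cite[4.2.4.4]{HTT}. Lemma~\ref{lem:ext}(b) provides a
  morphism $\pi:\Loc P\to F$ in $\PrA(\cO)$ with $\pi\gamma y\simeq j$.
  Since $j_a$ is dense, $\pi_a$ is an accessible localization. Let $M_a$
  be the left Bousfield localization of $P_a$ whose weak equivalences are
  the maps inverted by $\pi_a$. It is left proper, simplicial and
  combinatorial \cite[5.5.4.16, A.3.7.3]{HTT}.

  \emph{The operations remain left Quillen.} The cofibrations have not
  changed. Let $\varphi\in\cO(a_1,\dots,a_n;b)$ and let $h$ be an acyclic
  cofibration of $M_{a_1}$. By symmetry and saturation, it is enough to
  show that $\varphi^\square(h,i_2,\dots,i_n)$ is acyclic in $M_b$ when
  the $i_k$ are generating cofibrations. Note that these have cofibrant
  domains.

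  Suppose first that $h$ has a cofibrant domain. Then the $n$-cube
  $\varphi(h,i_2,\dots,i_n)$ is Reedy cofibrant, so the domain of the
  pushout-product is the homotopy colimit of the punctured cube. As $\pi$
  commutes with $\varphi$, the functor $\pi_b$ inverts all edges of the
  cube in the first direction. The image of the cube is thus cocartesian
  in $F_b$. Since $\pi_b$ preserves colimits, it inverts the
  pushout-product.

  For a general $h$, let $q$ be a fibration of $M_b$. By adjunction there
  is a map $q'$ of $P_{a_1}$ such that, for every map $k$, the map
  $\varphi^\square(k,i_2,\dots,i_n)$ lifts against $q$ if and only if $k$
  lifts against $q'$. The map $q'$ is a fibration of $P_{a_1}$, because
  $\varphi$ is left Quillen on $P$. Choose a cofibrant approximation
  $\tilde h\to h$ in $P_{a_1}$ such that $\tilde h$ is a cofibration. By
  the first case, $\tilde h$ lifts against $q'$. In a left proper model
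  category, a cofibration lifts against a fibration as soon as such an
  approximation does \cite[13.2.1]{Hir}. So $h$ lifts against $q'$, as
  required.

  We have built an indexed model category $M(j)=M$. By
  lemma~\ref{lem:ext}(a), the morphism $\pi\gamma:P^c\to F$ factors
  through a morphism $e_j:\Loc M\to F$, which is colorwise an
  equivalence. This proves (i).

  \emph{The comparison morphism.} By the universal property used at the
  start, $g$ extends to a pseudo-morphism $\hat g:P\to M'$ preserving
  colimits and tensors. Each $\hat g_a$ is left Quillen, since $g$ takes
  cofibrant values. Both $e\circ\Loc\hat g$ and $\pi$ restrict to $j$, so
  they are homotopic by lemma~\ref{lem:ext}(b). In particular,
  $\hat g_a$ sends the weak equivalences of $M_a$ between cofibrant
  objects to weak equivalences. It is therefore left Quillen on $M_a$
  \cite[3.3.20]{Hir}. By lemma~\ref{lem:ext}(a), the homotopy descends to
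  a homotopy $e\circ\Loc\hat g\simeq e_j$ on $\Loc M$. This proves (ii).
\end{proof}

The converse rests on an argument of Dugger~\cite{Dug}.

\begin{proposition}\label{prop:gen}
  For every presentation $(M,e)$ of $F$, there are a system of generators
  $j$ and a morphism $M(j)\to M$ in $\Pres(F)$.
\end{proposition}

\begin{proof}
  Each $M_a$ has an accessible cofibrant replacement functor $Q$, and its
  $\lambda$-filtered colimits are homotopy colimits for $\lambda$ large
  enough \cite[2.3]{Dug}. The operations are accessible functors, and
  they form a small set. By the uniformization theorem \cite[2.19]{AR},
  we may choose a regular cardinal $\lambda$ such that:
  \begin{itemize}
  \item every $M_a$ is locally $\lambda$-presentable, and its
    $\lambda$-filtered colimits are homotopy colimits,
  \item the functors $Q$ and the operations preserve
    $\lambda$-presentable objects.
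  \end{itemize}
  Let $M_a^\lambda$ be the ordinary category of $\lambda$-presentable
  objects, and let $J_a\subseteq M_a^\lambda$ consist of the cofibrant
  ones. The $J_a$ form an essentially small sub-pseudo-algebra $J$ of
  $M^c$. By proposition~\ref{prop:pres}(ii), it suffices to show that
  $\gamma:J_a\to\Loc M_a$ is dense.

  Let $\pi:\Psh(J_a)\to\Loc M_a$ be its colimit-preserving extension. For
  $Y\in M_a$, the canonical map
  \begin{equation}\label{eq:can}
    \pi\Hom(-,Y)=\colim_{x\in J_a/Y}\gamma x\longrightarrow\gamma Y
  \end{equation}
  is an equivalence. Indeed, the inclusion $J_a/Y\to M_a^\lambda/Y$ and
  the functor induced by $Q$ are mutually inverse up to natural weak
  equivalences, so the colimit may be computed over $M_a^\lambda/Y$. That
  diagram is $\lambda$-filtered and has colimit $Y$.

  Now let $Y$ be fibrant. The presheaf $\Map(\gamma-,\gamma Y)$ on $J_a$
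  is the colimit of the simplicial object
  $[n]\mapsto\Hom(-,Y^{\Delta^n})$. By~\eqref{eq:can}, the functor $\pi$
  sends this simplicial object to $[n]\mapsto\gamma(Y^{\Delta^n})$, which
  is essentially constant. So the first map in
  \[
    \pi\Hom(-,Y)\longrightarrow\pi\Map(\gamma-,\gamma Y)\longrightarrow\gamma Y
  \]
  is an equivalence. The composite is~\eqref{eq:can}. Hence the second
  map, which is the counit, is an equivalence, and the right adjoint of
  $\pi$ is fully faithful.
\end{proof}

\section{A rectification theorem for indexed model categories}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
  Let $\cO$ be a small 2-multicategory.
  \begin{enumerate}[label=(\roman*)]
  \item Every presentable $\cO$-algebra $F$ has a presentation whose
    fibers are left Bousfield localizations of projective model
    structures on simplicial presheaves over small ordinary categories.
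  \item The $\infty$-category $\Pres(F)$ is weakly contractible.
  \item The functor $\Loc:\Quil(\cO)\to\PrA(\cO)$ is the localization at
    the Quillen equivalences.
  \end{enumerate}
\end{theorem}

After section~\ref{sec:indexed}, the problem is to construct systems of
generators and to compare them. The proof has three parts. We first
delocalize small algebras, then deduce~(i), and finally prove that any
two presentations are joined by a zigzag. Since the basis is arbitrary,
this last fact implies (ii) and~(iii).

\subsection{Proof, part I: terms in context}

Let $X$ be a strict algebra in small simplicial sets.

A \emph{context} is a finite list $\Gamma=(x_1,\dots,x_m)$, where $x_i$
is a $k_i$-simplex of some $X_{a_i}$. Let $\free\Gamma$ be the strict
algebra in categories freely generated by one copy of the poset $[k_i]$
in color $a_i$, for each $i$. Since $T$ commutes with the nerve,
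$N\free\Gamma$ is the free algebra in simplicial sets on the
$\Delta^{k_i}$. So the $x_i$ determine a strict morphism
\[
  \ev_\Gamma:N\free\Gamma\longrightarrow X .
\]
A \emph{substitution} $\sigma:\Gamma\to\Gamma'$ is a strict morphism
$\sigma:\free\Gamma\to\free{\Gamma'}$ with
$\ev_{\Gamma'}\circ N\sigma=\ev_\Gamma$. Contexts and substitutions form
a small category $\Ctx$. Concatenation of lists is a strictly
associative and unital choice of finite coproducts in $\Ctx$.

\begin{definition}
  The category $\Syn(X)_a$ is the Grothendieck construction of the
  functor $\Ctx\to\Cat$ given by $\Gamma\mapsto\free\Gamma_a$. Its objects
  are the pairs $(\Gamma,t)$ with $t\in\free\Gamma_a$. A morphism
  $(\Gamma,t)\to(\Gamma',t')$ is a pair $(\sigma,f)$, where
  $\sigma:\Gamma\to\Gamma'$ is a substitution and $f:\sigma t\to t'$ is a
  morphism of $\free{\Gamma'}_a$. We write $W_a$ for the class of
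  cocartesian morphisms, those for which $f$ is invertible.
\end{definition}

\begin{lemma}\label{lem:syn}
  The categories $\Syn(X)_a$ form a strict algebra whose operations
  preserve the classes $W_a$. There is a strict morphism
  $\varepsilon:N\Syn(X)\to X$. Both $\Syn(X)$ and $\varepsilon$ are
  natural in $X$.
\end{lemma}

\begin{proof}
  Let $\varphi\in\cO(a_1,\dots,a_n;b)$ be an operation, and let
  $(\Gamma_i,t_i)$ be an object of $\Syn(X)_{a_i}$ for each $i$. Write
  $\Gamma_\varphi$ for the concatenation of the $\Gamma_i$ in the order
  carried by $\varphi$, and $\iota_i:\Gamma_i\to\Gamma_\varphi$ for the
  inclusions. We put
  \[
    \varphi\big((\Gamma_1,t_1),\dots,(\Gamma_n,t_n)\big)
    =\big(\Gamma_\varphi,\ \varphi(\iota_1t_1,\dots,\iota_nt_n)\big).
  \]
  Consider now a 2-cell $\alpha:\varphi\to\varphi'$ and morphisms
  $(\sigma_i,f_i):(\Gamma_i,t_i)\to(\Gamma'_i,t'_i)$. There is a unique
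  substitution $\sigma:\Gamma_\varphi\to\Gamma'_{\varphi'}$ with
  $\sigma\iota_i=\iota'_i\sigma_i$ for all $i$. Since $\sigma$ is a
  strict morphism, the algebra structure of $\free{\Gamma'_{\varphi'}}$
  gives a morphism
  \[
    \alpha(\iota'_1f_1,\dots,\iota'_nf_n):\quad
    \sigma\varphi(\iota_1t_1,\dots,\iota_nt_n)
    =\varphi(\iota'_1\sigma_1t_1,\dots,\iota'_n\sigma_nt_n)
    \longrightarrow\varphi'(\iota'_1t'_1,\dots,\iota'_nt'_n).
  \]
  We let $\alpha$ act on the $(\sigma_i,f_i)$ by the pair formed by
  $\sigma$ and this morphism.

  We must check functoriality, and the unit, associativity and
  equivariance axioms. In each case, the two sides have the same
  contexts, because the orders are compatible with composition and
  permutation. They have the same substitutions, because a substitution
  out of a concatenation is determined by its restrictions to the
  summands. Their second components agree by the same axiom in the
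  algebra $\free\Gamma$ of the final context, because substitutions are
  strict morphisms. If $\alpha$ is an identity and the $f_i$ are
  invertible, the resulting morphism lies in $W_b$.

  To define $\varepsilon$, take a chain
  $(\Gamma_0,t_0)\to\dots\to(\Gamma_k,t_k)$ in $\Syn(X)_a$. Substituting
  every term and every morphism into the last context gives a $k$-simplex
  of $N\free{\Gamma_k}_a$, to which we apply $\ev_{\Gamma_k}$. The result
  is unchanged if we first substitute further along any
  $\Gamma_k\to\Gamma$ and then apply $\ev_\Gamma$. It follows that
  $\varepsilon$ commutes with the simplicial operators. It also follows
  that the inputs of an operation may be evaluated in their concatenated
  last context $\Gamma$. As $\ev_\Gamma$ is a strict morphism, so is
  $\varepsilon$. Finally, a strict morphism $X\to X'$ acts on the entries
  of the contexts and leaves the terms unchanged, which gives naturality.
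\end{proof}

\begin{theorem}\label{thm:deloc}
  Suppose that each $X_a$ is a quasi-category. Then
  $\varepsilon_a:N\Syn(X)_a\to X_a$ is a localization at $W_a$. In
  particular, every coherent algebra in small $\infty$-categories is the
  localization of a strict algebra in relative categories.
\end{theorem}

\begin{proof}
  The maps $\ev_\Gamma$ form a cocone from the diagram
  $\Gamma\mapsto N\free\Gamma_a$ to $X_a$. We claim that it is a colimit
  cocone in $\Cat_\infty$. A $k$-simplex of $N\free\Gamma_a$ lying over
  $x\in(X_a)_k$ is the same thing as a substitution from the one-element
  context $(x)$ to $\Gamma$. So, naturally in $\Gamma$,
  \[
    (N\free\Gamma_a)_k=\coprod_{x\in(X_a)_k}\Ctx\big((x),\Gamma\big).
  \]
  The colimit in spaces of a corepresentable functor is a point. Hence,
  for every $k$, the cocone $(N\free\Gamma_a)_k\to(X_a)_k$ is a colimit in
  spaces. A quasi-category $Y$ is naturally the image of the simplicial
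  space $[k]\mapsto Y_k$ under the left adjoint functor from simplicial
  spaces to $\Cat_\infty$, by~\cite{JT}. The claim follows.

  The simplicial set $N\Syn(X)_a$ is the relative nerve of our diagram,
  and thus a model of its unstraightening \cite[\S3.2.5]{HTT}. The cocone
  induces a map to the relative nerve $N\Ctx\times X_a$ of the constant
  diagram. By construction, $\varepsilon_a$ is this map followed by the
  projection to $X_a$. Now the colimit of a diagram of
  $\infty$-categories is the localization of its unstraightening at the
  cocartesian edges \cite[3.3.4.3]{HTT}. The functor
  $\Syn(X)_a[W_a^{-1}]\to X_a$ induced by $\varepsilon_a$ is therefore the
  comparison map of the cocone, which is an equivalence by the claim.
\end{proof}

\subsection{Proof, part II: existence}

Let $F$ be a presentable algebra, and represent it by a fibrant strict
algebra $X$. Call a subalgebra $X'$ of the underlying simplicial algebra
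\emph{ample} when each $X'_a$ is a small quasi-category and each
inclusion $X'_a\to X_a$ is fully faithful and dense.

\begin{lemma}\label{lem:ample}
  Every small set of simplices of $X$ lies in an ample subalgebra.
\end{lemma}

\begin{proof}
  For each $a$, choose $\kappa$ such that $X_a$ is $\kappa$-accessible,
  and add representatives of the $\kappa$-compact objects to the given
  set. Then alternate countably many times between two steps. The first
  takes the generated subalgebra, which is small because $\cO$ is. The
  second enlarges each component to a small sub-quasi-category whose
  inclusion is fully faithful, which is possible because $X_a$ is locally
  small. The union is a small subalgebra with the property obtained in the
  second step, and it is dense by~\ref{D2}.
\end{proof}

For an ample subalgebra $X'$, the composite
\[
  j_{X'}:\ \Syn(X')\xrightarrow{\ \varepsilon\ }X'\longrightarrow X
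\]
is a system of generators, by theorem~\ref{thm:deloc} and~\ref{D1}.
Proposition~\ref{prop:pres}(i) now proves theorem~\ref{thm:main}(i).

\subsection{Proof, part III: uniqueness}

\begin{proposition}\label{prop:conn}
  Any two presentations of $F$ are joined by a zigzag in $\Pres(F)$.
\end{proposition}

\begin{proof}
  Suppose that $j:J\to F$ and $j':J'\to F$ are systems of generators, and
  that $j'\simeq jk$ for a pseudo-morphism $k:J'\to J$.
  Proposition~\ref{prop:pres}(ii), applied to $g=yk$, gives a morphism
  $M(j')\to M(j)$. In view of proposition~\ref{prop:gen}, it is thus
  enough to join any two systems of generators by a zigzag of such
  morphisms $k$.

  Any two ample subalgebras lie in a third one, by lemma~\ref{lem:ample}.
  By naturality of $\Syn$, the systems $j_{X'}$ are therefore all joined.

  Let now $j:J\to F$ be arbitrary. We may suppose that $J$ is strict. Mark
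  the isomorphisms in $NJ$, and choose an acyclic fibration $K\to NJ$ with
  $K$ a small cofibrant strict algebra. Then $j$ is represented by a
  strict morphism $K\to X$, whose image lies in some ample $X'$. The
  components of $K$ are quasi-categories, so theorem~\ref{thm:deloc}
  applies to $K$. We obtain two morphisms over $F$,
  \[
    J\longleftarrow\Syn(K)\longrightarrow\Syn(X').
  \]
  The left one is the composite of $\varepsilon$ with $K\to NJ$. It is
  colorwise a localization, so $\Syn(K)\to F$ is a system of generators
  by~\ref{D1}. This joins $j$ to $j_{X'}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(ii) and (iii)]
  Let $I$ be a finite poset. The equivalence of
  proposition~\ref{prop:alg}(ii) restricts to an equivalence
  $\PrA(\cO[I])\simeq\Fun(I,\PrA(\cO))$. The description of
  pseudo-algebras over $\cO[I]$ gives likewise
  $\Quil(\cO[I])\simeq\Fun(I,\Quil(\cO))$. These equivalences commute
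  with $\Loc$, because a colorwise localization is determined by the
  universal property of lemma~\ref{lem:ext}(a). So the fibers of
  \[
    \Fun(I,\Quil(\cO))\longrightarrow\Fun(I,\PrA(\cO))
  \]
  are the $\infty$-categories of presentations of the presentable
  $\cO[I]$-algebras. By statement~(i) and proposition~\ref{prop:conn},
  both applied to the basis $\cO[I]$, they are nonempty and connected.
  Lemma~\ref{lem:key} concludes the proof.
\end{proof}

\section{Illustrations}\label{sec:illus}

\subsection{Quillen functors}

Following~\cite{CM}, call \emph{Quillen functor} a functor which is both
left and right Quillen. Such a functor preserves cofibrations,
fibrations and all weak equivalences. This looks like a severe
condition, but it places no constraint on the derived functor beyond the
obvious one.

\begin{corollary}\label{cor:triple}
  Let $g$ be a functor between presentable $\infty$-categories which
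  preserves small limits and small colimits. Then $g$ is presented by a
  Quillen functor $G$ between simplicial combinatorial model categories,
  with Quillen adjunctions $G_!\dashv G\dashv G_*$.
\end{corollary}

\begin{proof}
  The functor $g$ has a left adjoint, by the adjoint functor theorem. Let
  $\cO$ be the 2-category freely generated by an adjunction. By a theorem
  of Riehl and Verity~\cite{RV}, every adjunction between quasi-categories
  extends to a simplicial functor defined on the nerves of the
  hom-categories of $\cO$. This is a strict $\cO$-algebra, and it is
  presentable since both adjoints preserve colimits. A presentation of it
  is a pseudofunctor on $\cO$, and so yields an adjunction $G_!\dashv G$
  in which both functors are left Quillen. Hence $G$ is also right
  Quillen. It has a right adjoint $G_*$ because it is a cocontinuous
  functor between locally presentable categories.
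\end{proof}

\subsection{Hyperdoctrines and the six operations}

Let $\cS$ be a small category with finite limits. Let $I,P\subseteq E$ be
wide subcategories stable under base change, such that every map of $E$
is a composite $pj$ with $j\in I$ and $p\in P$. Suppose that $I$ is left
cancellable, meaning that $f\in I$ whenever $g$ and $gf$ are in $I$, and
suppose the same of $P$.

Consider a functor $D:\cS^{\op}\to\mathrm{CAlg}(\PrL)$ with values in
presentably symmetric monoidal $\infty$-categories. We say that $D$
\emph{satisfies the six-functor axioms} when:
\begin{itemize}
\item for $j\in I$, the functor $j^*$ has a left adjoint $j_\sharp$
  satisfying base change and the projection formula,
\item for $p\in P$, the right adjoint $p_*$ of $p^*$ preserves colimits
  and satisfies base change and the projection formula,
\item for a pullback square $pj'=jp'$ with $j\in I$ and $p\in P$, the
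  exchange map $j_\sharp p'_*\to p_*j'_\sharp$ is invertible.
\end{itemize}

\begin{theorem}\label{thm:six}
  Suppose that $D$ satisfies the six-functor axioms, and that one of the
  classes $I$ and $P$ consists of monomorphisms. Then the six-functor
  formalism of $D$ is presented by left proper simplicial combinatorial
  model categories $M(X)$, for $X\in\cS$, with the following structure.
  \begin{enumerate}[label=(\roman*)]
  \item Each $M(X)$ is a closed symmetric monoidal model category with
    cofibrant unit.
  \item Each map $f$ gives a Quillen adjunction $f^*\dashv f_*$ with $f^*$
    strong symmetric monoidal. Each $f\in E$ gives a Quillen adjunction
    $f_!\dashv f^!$. Both depend pseudofunctorially on $f$.
  \item For $f\in E$ and every pullback square $fg'=gf'$, there are
    coherent natural isomorphisms of underived functors
    \[
      g^*f_!\cong f'_!\,g'^*,\qquad f_!(A\otimes f^*B)\cong f_!A\otimes B .
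    \]
  \item We have $p_!\cong p_*$ for $p\in P$, and $j^!\cong j^*$ for
    $j\in I$. These are Quillen functors, so they preserve all weak
    equivalences.
  \end{enumerate}
  The space of such presentations, as model categories indexed by
  correspondences, is contractible.
\end{theorem}

\begin{proof}
  Cnossen, Lenz and Linskens \cite[Theorem B]{CLL} show that $D$ extends
  uniquely to a lax symmetric monoidal $(\infty,2)$-functor from an
  $(\infty,2)$-category of correspondences to $\Cat_\infty$. Such a
  functor is an algebra over the underlying $\Cat_\infty$-enriched
  $\infty$-operad, which we call $\Corr$ (see~\cite{Hau26} for this
  description of lax monoidal functors). The operations of $\Corr$ are the
  spans
  \[
    X_1\times\dots\times X_n\xleftarrow{\ (g_1,\dots,g_n)\ }U\xrightarrow{\ f\ }Y,
    \qquad f\in E .
  \]
  Such a span acts by $f_!(g_1^*A_1\otimes\dots\otimes g_n^*A_n)$, where
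  $(pj)_!=p_*j_\sharp$. This preserves colimits in each variable, so the
  algebra is presentable.

  The space of 2-cells from $U$ to $V$ is the groupoid of diagrams
  $U\leftarrow Z\to V$ over $X_1\times\dots\times X_n\times Y$, with left
  leg in $P$ and right leg in $I$. One of the legs is a monomorphism, so
  such a diagram has no automorphism other than the identity. The
  $\infty$-categories of operations of $\Corr$ are therefore ordinary
  categories. Taking formal composites of spans as operations makes
  composition strict, and exhibits $\Corr$ as a small 2-multicategory. By
  the rectification theorem recalled in proposition~\ref{prop:alg}, $D$
  defines an object of $\PrA(\Corr)$. We apply theorem~\ref{thm:main} to
  this object.

  It remains to read off the structure. The spans $X^n\leftarrow X=X$ give
  (i). The unary spans with one identity leg give the left adjoints in
  (ii), and the right adjoints exist by local presentability. The two
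  sides of each formula in (iii) are the actions of isomorphic composites
  in $\Corr$. Finally, $p^*\dashv p_!$ and $j_!\dashv j^*$ are adjunctions
  in $\Corr$. A pseudofunctor preserves adjunctions, and (iv) follows from
  the uniqueness of right adjoints.
\end{proof}

\begin{example}\label{ex:six}\leavevmode
  \begin{enumerate}[label=(\arabic*)]
  \item Let $I$ consist of the open immersions and $P$ of the proper maps.
    The theorem applies to the motivic stable homotopy categories of
    separated schemes of finite type over a noetherian base of finite
    dimension. It also applies to sheaves of spectra on locally compact
    Hausdorff spaces of bounded cardinality.
  \item Let $I=E$ consist of all maps and $P$ of the isomorphisms. Then
    $D$ is a monoidal hyperdoctrine: every $f^*$ has a left adjoint
    satisfying the Beck-Chevalley and Frobenius conditions. In the model,
    both conditions are strict and every $f^*$ is a Quillen functor. This
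    covers parametrized spectra over any small category of spaces whose
    pullbacks exist and are homotopy pullbacks, and which has a terminal
    object. It also covers the hyperdoctrine of the slices of an
    $\infty$-topos over any small category of $0$-truncated objects closed
    under finite limits.
  \end{enumerate}
\end{example}

\subsection{An obstruction: ambidexterity}

The hypothesis on monomorphisms cannot simply be removed from
theorem~\ref{thm:six}. Take for $\cS$ the finite sets, let $I=P=E$
consist of all maps, and put $D(X)=\Sp^X$, where $\Sp$ is the
$\infty$-category of spectra. The six-functor axioms hold, because finite
sums and finite products of spectra agree. Let $f:\{1,2\}\to\{*\}$. In a
strict model, $f_!$ would be both left and right adjoint to $f^*$,
compatibly with the symmetry of $\{1,2\}$. The classical transfer rules
this out.

\begin{proposition}\label{prop:ambi}
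  Let $M$ and $M'$ be model categories on which $\Sigma_2$ acts, the
  action on $M$ being trivial. Let $f^*:M\to M'$ be an equivariant Quillen
  functor with adjoints $f_!\dashv f^*\dashv f_*$, presenting the diagonal
  $\Sp\to\Sp\times\Sp$ with its permutation action. Then there is no
  equivariant isomorphism $f_!\cong f_*$.
\end{proposition}

\begin{proof}
  Suppose there is one. Then all three functors preserve weak
  equivalences, and the two equivariant adjunctions descend to the
  localizations. Let $S\in M$ represent the sphere spectrum $\mathbb S$.
  The unit and counit give maps of $\Sigma_2$-objects of $M$
  \[
    S\longrightarrow f_*f^*S\cong f_!f^*S\longrightarrow S ,
  \]
  with the trivial action at both ends. As $M$ is an ordinary category,
  the composite is a constant natural transformation between constant
  functors $B\Sigma_2\to M$. Its class $\tau$ in the stable cohomotopy
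  group $\pi^0(B\Sigma_2)$ therefore comes from $\pi^0(\mathrm{pt})$.

  On the other hand, in $\Fun(B\Sigma_2,\Sp)$ the first map is the
  diagonal $\mathbb S\to\mathbb S\times\mathbb S$ and the last one is the
  codiagonal $\mathbb S\vee\mathbb S\to\mathbb S$. The middle equivalence
  differs from the canonical one by a unit of
  $\pi_0\mathrm{End}_{\Sigma_2}(\mathbb S\vee\mathbb S)=\mathbb Z[\Sigma_2]$.
  These units are the group elements up to sign, and the group elements
  fix the codiagonal. So $\pm\tau$ is the transfer of $1$ along the
  universal double cover. Its image in $KO^0(B\Sigma_2)$ is the class of
  the regular representation, whose first Stiefel-Whitney class is not
  zero. Hence $\tau$ does not come from $\pi^0(\mathrm{pt})$, a
  contradiction.
\end{proof}

\subsection{What a Quillen bifibration presents}

When $\cO$ is an ordinary category, an indexed model category is a
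pseudofunctor as in~\eqref{eq:indexed}. By the main theorem of~\cite{CM},
its Grothendieck construction is a Quillen bifibration for the trivial
model structure on the basis.

Consider now a Quillen bifibration $p:\cE\to\cB$ over an arbitrary model
structure. This means that the bifibration $p$ preserves the three
classes of maps, and that the model structure of $\cE$ restricts to each
fiber. Harpaz and Prasma~\cite{HP} identify $\Loc p$ under two further
hypotheses, one of which is that all weak equivalences of $\cB$ induce
Quillen equivalences. Cagne and Melli\`es remove that hypothesis in order
to cover Reedy structures. We show that it holds automatically over the
full subcategory $\cB^{cf}$ of fibrant and cofibrant objects, and that
this is enough to determine $\Loc p$.

\begin{theorem}\label{thm:bifib}
  Let $p:\cE\to\cB$ be a Quillen bifibration. Suppose that $\cB$ and the
  fibers have finite limits and colimits, and that $\cE$ has functorial
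  factorizations.
  \begin{enumerate}[label=(\roman*)]
  \item Every weak equivalence $u:A\to B$ in $\cB^{cf}$ induces a Quillen
    equivalence $u_!\dashv u^*$.
  \item The functor $\Loc p:\Loc\cE\to\Loc\cB$ is a cartesian and
    cocartesian fibration. Its fiber over $A\in\cB^{cf}$ is $\Loc\cE_A$,
    and its transport functors along maps of $\cB^{cf}$ are the derived
    functors of $u_!$ and $u^*$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) Write $0_A$ for the initial object of $\cE_A$. The functor
  $A\mapsto0_A$ is left adjoint to $p$, hence left Quillen. So
  $0_A\to0_B$ is a weak equivalence between cofibrant objects. For $X$
  cofibrant in $\cE_A$, the cocartesian map $X\to u_!X$ is the pushout of
  $0_A\to0_B$ along the cofibration $0_A\to X$. It is thus a weak
  equivalence \cite[13.1.2]{Hir}. Dually, $u^*Y\to Y$ is a weak
  equivalence for $Y$ fibrant in $\cE_B$. By the 2-out-of-3 property in
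  $\cE$, a map $u_!X\to Y$ is a weak equivalence if and only if its
  transpose $X\to u^*Y$ is one.

  (ii) Let $\cE'\subseteq\cE$ be the full subcategory of cofibrant objects
  lying over $\cB^{cf}$. It contains $\cE^{cf}$, so functorial cofibrant
  and fibrant replacement show that $\Loc\cE'\simeq\Loc\cE$. The basis
  inherits functorial factorizations through $A\mapsto0_A$ and $p$, and so
  $\Loc\cB^{cf}\simeq\Loc\cB$ as well.

  By the description of cofibrations in \cite[\S3]{CM}, the functor
  $\cE'\to\cB^{cf}$ is an opfibration with fibers $\cE_A^c$. Its transport
  functors are left Quillen, so they preserve weak equivalences between
  cofibrant objects. By (i) and its proof, a weak equivalence of the basis
  has cocartesian lifts which are weak equivalences, and it induces an
  equivalence between the localized fibers. These are the hypotheses of
  Hinich's theorem \cite[2.1.4]{Hin}. It states that the localized functor
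  is a cocartesian fibration, whose fibers and transport functors are the
  localizations of the original ones.

  Every map of $\Loc\cB$ is equivalent to the image of a map of
  $\cB^{cf}$. So every transport functor has a right adjoint, given by the
  derived functor of $u^*$. Hence $\Loc p$ is also a cartesian fibration
  \cite[5.2.2.5]{HTT}.
\end{proof}

\begin{remark}
  Statement (i) fails without fibrancy, already for the codomain
  bifibration of a model category which is not right proper. Statement
  (ii) relates the two constructions mentioned at the end of~\cite{CM},
  and studied in~\cite{Cag} at the level of homotopy categories. The
  functor $\mathrm{Ho}(p)$ is obtained from $\Loc p$ by truncating its
  source and target. Over $\cB^{cf}$, the bifibration of the categories
  $\mathrm{Ho}(\cE_A)$ is obtained by truncating its fibers.
\end{remark}

\subsection{Related works on rectification}\label{sec:related}

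The closest results to theorem~\ref{thm:main} are the following.

\begin{theorem*}[Pavlov~\cite{Pav}, Arakawa~\cite{Ara26}]
  The localization of combinatorial model categories at the Quillen
  equivalences is $\PrL$. The localization of combinatorial symmetric
  monoidal model categories at the Quillen equivalences is
  $\mathrm{CAlg}(\PrL)$.
\end{theorem*}

Our theorem gives back the simplicial versions of these statements, by
taking for $\cO$ the point and the operad $E\Sigma$. For these two bases
the cited results say more, since they also compare model categories
which are not simplicial. We prove uniqueness among simplicial
presentations only.

The general strategy of delocalizing a small algebra and then passing to
localized presheaves is the one followed in those papers, and
section~\ref{sec:indexed} adapts Dugger's presentations to an arbitrary
basis. The delocalizations they use are those of Barwick and
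Kan~\cite{BK} and of Arakawa~\cite{Ara25}. Theorem~\ref{thm:deloc}
replaces them, and it is the step where the 2-cells are handled.

The use of a Grothendieck construction over finite lists to build
algebras in categories goes back to Thomason~\cite{Tho}. Fiedorowicz,
Stelzer and Vogt~\cite{FSV} extended it to operads in categories. These
authors model algebras in spaces, so that all morphisms and all 2-cells
end up inverted. The construction $\Syn$ inverts only the substitutions.
The units and counits recorded in $\cO$ thus survive as non-invertible
transformations, which is what the applications above require.

\end{document}
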